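\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\fL{\mathfrak{L}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cQ{\mathcal{Q}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\e{\epsilon}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\by{\mathbf{y}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Integrable deformations of the Hubbard chain]{$SO(4)$-invariant integrable deformations of the Hubbard chain are of boost and bilocal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology that governs spin and charge conserving integrable deformations of the one-dimensional Hubbard model, for arbitrary range and every non-zero coupling. It follows that the known constructions give all $SO(4)$-invariant deformations, to all orders. If only spin and charge are conserved, they miss exactly one infinitesimal deformation, which we construct.
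\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic setup from the theory of the Hubbard chain}

Let $c_{x\alpha}$, $x\in\Z$, $\alpha=\uparrow,\downarrow$, be fermionic annihilation operators, and put $n_{x\alpha}=c^\dagger_{x\alpha}c_{x\alpha}$. A \emph{density} is an even polynomial in the $c$ and $c^\dagger$. A \emph{local operator} is the formal sum $A=\sum_x a_x$ of the translates of a density. We discard additive constants, and take densities normal ordered and without constant term. Local operators form a Lie algebra.

The Hubbard Hamiltonian is
\[
H=\sum_{x,\alpha}\big(c^\dagger_{x\alpha}c_{x+1,\alpha}+c^\dagger_{x+1,\alpha}c_{x\alpha}\big)+U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big).
\]
Lieb and Wu~\cite{LW} solved it by the Bethe ansatz. Shastry~\cite{Sh} found that it commutes with
\begin{align*}
Q={}&\sum_{x,\alpha}\big(c^\dagger_{x\alpha}c_{x+2,\alpha}-c^\dagger_{x+2,\alpha}c_{x\alpha}\big)\\
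&+U\sum_{x,\alpha}\big(c^\dagger_{x\alpha}c_{x+1,\alpha}-c^\dagger_{x+1,\alpha}c_{x\alpha}\big)\big(n_{x\bar\alpha}+n_{x+1,\bar\alpha}-1\big),
\end{align*}
where $\bar\alpha$ is the spin opposite to $\alpha$.

Both operators are invariant under spin rotations. They are also invariant under a second group $SU(2)_\eta$, generated by $\eta^\dagger=\sum_x(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$, its adjoint, and the particle number $N$. Together the two groups make up the $SO(4)$ symmetry of the model~\cite{book}. For $U\neq0$ there is a sequence of commuting local charges
\[
I_0=N,\quad I_1=H,\quad I_2=Q,\quad I_3,\ \dots,
\]
and Fukai~\cite{Fu} proved that there are no further ones, apart from the components of the spin.

\subsection{Long-range deformations and the completeness problem}

A \emph{deformation} of the Hubbard chain is a pair of commuting formal series
\[
H_\e=H+\e V+O(\e^2),\qquad Q_\e=Q+\e W+O(\e^2),
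\]
whose coefficients are local operators of arbitrary range. An \emph{infinitesimal deformation} is a pair $(V,W)$ for which these series commute modulo $\e^2$, that is,
\begin{equation}\label{cocycle}
[H,W]=[Q,V].
\end{equation}
Perturbations under which the charges survive to first order are said to break integrability weakly~\cite{SM}. Here we ask only that $Q$ survives.

Bargheer, Beisert and Loebbert~\cite{BBL} gave a general construction of deformations. To charges $A=\sum a_x$ and $B=\sum b_x$ they attach the \emph{boost} and \emph{bilocal} operators
\[
\cB[A]=\sum_x x\,a_x,\qquad [A|B]=\sum_{x<y}(a_xb_y-b_xa_y).
\]
These are not local, but their commutators with charges are. So $([X,H],[X,Q])$ is an infinitesimal deformation whenever $X$ is local, or is a boost or a bilocal of the $I_r$. Further examples are $(I_r,0)$, $(0,I_r)$ and $(\partial_UH,\partial_UQ)$. We call the linear combinations of all these deformations \emph{standard}.

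The completeness problem asks whether every deformation is standard. For the $\mathfrak{gl}(n)$ and XXZ chains the question was studied by explicit computations at small range~\cite{BK,BFLL}. Surace and Motrunich~\cite{SM} worked out standard deformations of the Hubbard chain and of other models, and posed completeness as an open question. It is raised again in~\cite{PSTV,VMSM}, where perturbations of free chains outside the standard list are discussed. We know of no earlier classification for the Hubbard chain.

We first answer the question for perturbations that conserve spin and charge.

\begin{theorem}\label{thm:first}
Let $U\neq0$. Among the infinitesimal deformations that commute with $N$ and with spin rotations, the standard ones form a subspace of codimension one. A complement is spanned by a deformation of spin $2$ with respect to $SU(2)_\eta$. In particular, every $SO(4)$-invariant infinitesimal deformation is standard.
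\end{theorem}

When the full symmetry of the model is kept, completeness holds to all orders.

\begin{theorem}\label{thm:all}
Let $U\neq0$, and let $(H_\e,Q_\e)$ be a deformation with $H_\e$ invariant under $SO(4)$. Then
\[
H_\e=\sum_{r\geq1}\lambda_r(\e)\,I_r(\e),\qquad \lambda_r(\e)=\delta_{r1}+O(\e),
\]
with finitely many terms at each order in $\e$. Here the commuting family $I_r(\e)$ is obtained from the Hubbard charges at a coupling $U+O(\e)$ by a sequence of flows generated by local, boost and bilocal operators.
\end{theorem}

In particular, an invariant deformation of $H$ that keeps the single charge $Q$ keeps all the charges.

\subsection{Methods of proof and organization of the paper}

Infinitesimal deformations modulo local conjugations form the first cohomology of the Koszul complex of $\ad H$ and $\ad Q$. We filter this complex by the number of particles, and show that terms involving three or more particles contribute nothing. A cohomology class is then determined by its effect on two-particle scattering, and we find which effects can occur.

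Several ingredients have well-known precedents. Lemma~\ref{diam} is the usual leading term argument for local charges~\cite{Shi,Fu}. The use of two coprime dispersion relations to remove terms of high degree comes from the theory of evolution equations~\cite{ZS,SW}. Lemma~\ref{ybe} is a lattice version of the derivation of factorized scattering from higher charges~\cite{Pa}. The effect of boosts and bilocals on scattering was found in~\cite{BBL}.

In Section~\ref{sec:complex} we define the complex, describe its cohomology, and deduce Theorems~\ref{thm:first} and~\ref{thm:all}. In Section~\ref{sec:filt} we prove that there is at most one non-standard class. In Section~\ref{sec:exc} we construct it.

\subsection{Conventions}

We work over $\C$, and $U$ is any non-zero complex number. We put $\cR=\C[z,z^{-1}]$, and a prime denotes $z\,d/dz$. Thus
\[
u=z-z^{-1},\qquad u'=z+z^{-1},\qquad u''=u,\qquad \cR=\C[u]\oplus u'\C[u].
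\]
We write $u_i=u(z_i)$, similarly for other elements of $\cR$, and $u_{ij}=u_i-u_j$. The ring $\C[\e]/(\e^2)$ is denoted by $\D$.

\section{Local operators, kernels and cohomology}\label{sec:complex}

\subsection{Basic definitions}

Let $\cS_n$ be the space of all functions $\Z^n\to(\C^2)^{\otimes n}$ that are antisymmetric under simultaneous permutations of positions and spins. No decay is imposed. We describe such a function by its restriction to the chamber $x_1\leq\dots\leq x_n$. Let $T_i$ be the shift $x_i\mapsto x_i+1$ of the argument. A function has \emph{momentum} $K$ if $T_1\cdots T_n$ acts on it by $K$.

Let $\fL$ be the Lie algebra of local operators that commute with $N$ and with spin rotations. Normal ordering writes $A\in\fL$ as a finite sum $A_1+A_2+\cdots$, where $A_n$ contains $n$ creation and $n$ annihilation operators. The term $A_n$ is given by its \emph{kernel} $A_n(x;y)$ on $\cS_n$. This is a spin-invariant matrix valued function on $\Z^{2n}$, antisymmetric in each group of variables. It is invariant under diagonal translations and has finite support modulo them. Every such kernel occurs.

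The \emph{range} of $A$ is the largest diameter of a set $\{x_i,y_j\}$ in the support of its kernels. The term $A_1$ has the form $b(T)$ with $b\in\cR$. We call $b$ the \emph{symbol} of $A$, and use the same letter for the operator $A_1$.

The symbols of $H$ and $Q$ are $h=u'-U/2$ and $q=uu'-Uu$. If $\delta_{ij}$ denotes the indicator function of $x_i=x_j$, then on $\cS_n$
\begin{equation}\label{HQ}
\begin{aligned}
H&=\sum_ih(T_i)+U\sum_{i<j}\delta_{ij},\\
Q&=\sum_iq(T_i)+U\sum_{i\neq j}\big(\delta_{ij}u(T_i)+u(T_i)\delta_{ij}\big).
\end{aligned}
\end{equation}
Functions of inverse momenta are paired by the bilinear form
\[
\langle\phi,\psi\rangle=\frac1{n!}\sum_{x\in\Z^n/\Z}\phi(x)\cdot\psi(x).
\]
Transposing $H$ or $Q$ has the same effect as the reflection $x\mapsto-x$. So if $\psi$ is an eigenfunction, then $\check\psi(x)=\psi(-x)$ is a left eigenfunction with the same eigenvalue.

The group $SU(2)_\eta$ acts on densities site by site, and its Casimir operator commutes with translations. Hence $\fL=\bigoplus_j\fL^{(j)}$ splits according to the \emph{$\eta$-spin} $j$. The projections do not increase the range, and they commute with $\ad H$ and $\ad Q$. The summand $\fL^{(0)}$ consists of the $SO(4)$-invariant operators, for which we always choose invariant densities.

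The charges are normalized in Proposition~\ref{charges} below. There we also show that $I_r\in\fL^{(0)}$ for $r\geq1$, and that $I_r$ depends regularly on $U\in\C^*$.

\subsection{The deformation complex}

A \emph{cocycle} is a pair $(V,W)$ of elements of $\fL$ satisfying~\eqref{cocycle}. A \emph{coboundary} is a pair
\[
dX=([X,H],[X,Q]),\qquad X\in\fL.
\]
We denote the quotient of cocycles by coboundaries by $\cH$.

Boosts and bilocals are well-defined operators on each $\cS_n$. Suppose that $C\in\fL$ commutes with $A$ and $B$. Then $[a_x,C]=j_{x+1}-j_x$ and $[b_x,C]=k_{x+1}-k_x$ for unique densities $j$ and $k$. Summation by parts gives
\begin{equation}\label{currents}
\begin{aligned}
[\cB[A],C]&=-\sum_xj_x,\\
[[A|B],C]&=\sum_x\big(j_xb_x-a_xk_{x+1}-k_xa_x+b_xj_{x+1}\big).
\end{aligned}
\end{equation}
So $d\cB[I_r]$ and $d[I_r|I_s]$ are cocycles. For $r,s\geq1$ they are $SO(4)$-invariant.

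The density of $N$ is the sum of $1$ and a term of $\eta$-spin $1$. Likewise its current is a constant plus a term of $\eta$-spin $1$. By~\eqref{currents}, the cocycle $d\cB[N]$ therefore has $\eta$-spin $1$. The cocycle $d[N|I_s]$ is the sum of a term of $\eta$-spin $1$ and a combination of $d\cB[I_s]$, $(I_s,0)$ and $(0,I_s)$.

\subsection{The main theorem}

\begin{theorem}\label{thm:H}
The space $\cH$ has a basis formed by the classes of
\begin{equation}\label{standard}
(\partial_UH,\partial_UQ),\quad (I_r,0),\quad (0,I_r),\quad d\cB[I_r],\quad d[I_r|I_s]\qquad(0\leq r<s),
\end{equation}
together with one class of $\eta$-spin $2$.
\end{theorem}

This implies Theorem~\ref{thm:first}. Projecting to $\eta$-spin zero, we obtain the following more precise statement.

\begin{corollary}\label{inv}
Every $SO(4)$-invariant cocycle is the sum of a coboundary $dX$ with $X\in\fL^{(0)}$ and a combination of the cocycles~\eqref{standard} with $r\geq1$.
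\end{corollary}

\begin{remark}
We do not decide whether the class of $\eta$-spin $2$ extends to higher orders. Deformations that break spin or charge conservation are not classified here, and all series in $\e$ are formal.
\end{remark}

\subsection{Cohomology and deformations}

We recall the flows of~\cite{BBL}. Fix a linear rule that assigns an invariant density to each element of $\fL^{(0)}$. Let $J_r\in\fL^{(0)}[[\e]]$, $r\geq1$, be a commuting family, and let $m\geq1$. A \emph{flow of order $m$} replaces this family by the value at $\tau=1$ of the solution of
\[
\frac{dJ_r}{d\tau}=\e^m[X(\tau),J_r].
\]
Here $X(\tau)$ is a fixed finite linear combination of an element of $\fL^{(0)}$ and of operators $\cB[J_s(\tau)]$ and $[J_s(\tau)|J_{s'}(\tau)]$.

The solution exists in $\fL^{(0)}[\tau][[\e]]$ and is again a commuting family. Indeed, suppose that it has been found modulo $\e^k$. On each $\cS_n$ it is conjugate to the initial family, so it commutes modulo $\e^k$. By~\eqref{currents} the right hand side is then local and invariant modulo $\e^{k+m}$, and we can integrate.

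\begin{proof}[Proof of Theorem~\ref{thm:all}]
Averaging over $SO(4)$, we may assume that $Q_\e$ is invariant as well. Start from the Hubbard charges at a coupling $U(\e)$, apply flows of orders $1,\dots,m-1$, and take two linear combinations of the resulting family. Suppose that these choices have been made so that the two combinations agree with $(H_\e,Q_\e)$ modulo $\e^m$. For $m=1$ this is trivially possible.

Both pairs commute, so the coefficient of $\e^m$ in their difference is an invariant cocycle. Decompose it by Corollary~\ref{inv}. We account for the term $(\partial_UH,\partial_UQ)$ by changing $U(\e)$ at order $\e^m$. We account for the coboundary, the boosts and the bilocals by appending a flow of order $m$. The remaining terms change the two linear combinations at order $\e^m$. All flows are the identity modulo $\e$, so the new pair agrees with $(H_\e,Q_\e)$ modulo $\e^{m+1}$. The process converges $\e$-adically.
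\end{proof}

\section{Filtrations and scattering}\label{sec:filt}

In this Section we prove that the classes~\eqref{standard} are independent and span a subspace of $\cH$ of codimension at most one.

\subsection{Strategy of the proof}

The argument has three steps, each based on a filtration.
\begin{itemize}
\item[1.] We filter $\fL$ by the number of particles. A bound on the range reduces the study of terms with $n\geq3$ particles to a statement about one $\cS_n$ at a time.
\item[2.] We filter kernels on $\cS_n$ by the total distance of their arguments from the median. The leading parts of $\ad H$ and $\ad Q$ do not involve $U$ and are coprime, so the first cohomology vanishes for $n\geq3$.
\item[3.] A class is now determined by its two symbols and two scattering phases. The three-particle problem imposes a Yang--Baxter equation on the phases. It also forces them to be regular where a bound pair collapses to a single site. We solve these conditions by filtering by the order of the pole at that point.
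\end{itemize}

\subsection{The first filtration}

Let $F^n\subset\fL$ consist of the operators with $A_1=\dots=A_{n-1}=0$. These are the operators that vanish on $\cS_m$ for $m<n$, so $F^n$ is an ideal. For $A\in F^n$, the kernel of $[H,A]_n$ is obtained by applying to $A_n$ an operator of the form
\begin{equation}\label{Dop}
D=\sum_{a=1}^{m}\pm(T_a+T_a^{-1})+\text{(a translation invariant function)},
\end{equation}
with $m=2n$.

\begin{lemma}\label{diam}
Let $m\geq3$, and let $k\neq0$ be a function on $\Z^m$ of momentum $K$ with finite support modulo translations. Let $R$ be the largest diameter of a point of its support. Then $Dk$ is non-zero at some point of diameter $R+1$.
\end{lemma}

\begin{proof}
Choose $a\neq b$ such that $x_a-x_b$ takes the value $R$ on the support. Let $k_0$ be the restriction of $k$ to the hyperplane $x_a-x_b=R$. On the hyperplane $x_a-x_b=R+1$ we have $Dk=(\pm T_a^{-1}\pm T_b)k_0$. Functions of the given kind form a free module over the domain $\C[T_1^{\pm1},\dots,T_m^{\pm1}]/(T_1\cdots T_m-K)$. In this domain $T_a^{-1}\pm T_b\neq0$, because $m\geq3$.
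\end{proof}

\begin{corollary}\label{inj}
A local operator that commutes with $N$ and $H$ and has no one-particle term is zero.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{diam} to its lowest kernel. Spin invariance is not needed.
\end{proof}

\begin{proposition}\label{vanish}
Every cocycle with $V,W\in F^3$ equals $dX$ for some $X\in F^3$. If $V$ has range at most $R$, then $X$ has range at most $R-1$.
\end{proposition}

\begin{proof}
Suppose that $V,W\in F^n$ with $n\geq3$. By Lemma~\ref{koszul} below there is an $n$-particle kernel $X_n$ such that $(V,W)-dX_n$ has components in $F^{n+1}$. By Lemma~\ref{diam}, $X_n$ has range at most $R-1$. Commutation with $H$ increases the range by at most one. Hence $V-[X_n,H]$ still has range at most $R$, and we can repeat the step.

By the exclusion principle, an operator of range at most $R$ has no terms with more than $2R+2$ particles. So after finitely many steps $V=0$. Then $[H,W]=0$, and $W=0$ by Corollary~\ref{inj}.
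\end{proof}

\subsection{The second filtration}

\begin{lemma}\label{koszul}
Let $n\geq3$, and let $V,W$ be $n$-particle kernels with $[H,W]=[Q,V]$ on $\cS_n$. Then $(V,W)=dX$ on $\cS_n$ for some $n$-particle kernel $X$.
\end{lemma}

\begin{proof}
The operators~\eqref{HQ} do not act on spins. So we treat the matrix entries of a kernel separately, as elements of the group ring of $\Lambda=\Z^{2n}/\Z(1,\dots,1)$. For a subset $L\subset\{1,\dots,2n\}$ with $n$ elements put
\[
\ell_L(x)=\sum_{a\notin L}x_a-\sum_{a\in L}x_a,\qquad w(x)=\max_L\ell_L(x).
\]
We filter the group ring by $w$ and denote the associated graded ring by $G$. It is a toric face ring in the sense of~\cite{St}. Its product is $[x][y]=[x+y]$ if $w(x+y)=w(x)+w(y)$, and zero otherwise.

A unit step $\pm e_a$ changes $w$ by at most one. By~\eqref{HQ}, the operators $\ad H$ and $\ad Q$ raise $w$ by at most $1$ and $2$. Their terms containing $U$ raise it by at most $0$ and $1$. So their leading parts are the multiplications by
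\[
\mathsf h=\sum_a\pm\big([e_a]+[-e_a]\big),\qquad \mathsf q=\sum_a\big([-2e_a]-[2e_a]\big).
\]
We claim that $\mathsf h$ is not a zero divisor in $G$, and that $\mathsf h\mid\mathsf q v$ implies $\mathsf h\mid v$ for homogeneous $v$.

Let $C_L$ be the cone on which $w=\ell_L$. It is defined by $x_a\leq x_b$ for $a\in L$, $b\notin L$. Discarding the monomials outside $C_L$ is a ring homomorphism from $G$ onto the domain
\[
G_L=\C[y_1,\dots,y_{2n}]/(\Pi),\qquad \Pi=\prod_{a\in L}y_a-\prod_{a\notin L}y_a.
\]
Here $y_a=[-e_a]$ for $a\in L$, and $y_a=[e_a]$ otherwise. The images of $\mathsf h$ and $\mathsf q$ are $\sum\pm y_a$ and $\sum\pm y_a^2$. The cones cover $\Lambda$, so $\mathsf h$ is not a zero divisor.

On the hyperplane $\mathsf h=0$ the form $\mathsf q$ has rank at least $2n-2$, so it is irreducible. It does not divide $\Pi$ there. Indeed, after we also set one $y_a$ to zero, $\Pi$ becomes a non-zero product of linear forms, while $\mathsf q$ still has rank at least $2n-3\geq3$. Hence $\mathsf q$ is not a zero divisor in $G_L/(\mathsf h)$.

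So if $\mathsf h\mid\mathsf qv$, then on each cone $v=\mathsf hx_L$ with $x_L\in G_L$ homogeneous. A non-zero face $C_L\cap C_{L'}$ is generated by some of the $y_a$, so $\mathsf h$ does not vanish on it. Therefore $x_L$ and $x_{L'}$ agree on it. They also agree at the origin, because any two cones are joined by a chain of cones in which consecutive members share a non-zero face. Thus the $x_L$ glue to an element $x\in G$ with $v=\mathsf hx$. This proves the claim.

Now let $V\neq0$ have degree $k$ with respect to $w$, and leading part $v$. Since $\mathsf h$ is not a zero divisor, $W$ has degree at most $k+1$. The part of degree $k+2$ of $[H,W]=[Q,V]$ shows that $\mathsf h\mid\mathsf qv$. So $v=\mathsf hx$. The element $x$ is unique, hence it inherits the antisymmetry and the spin invariance of $v$. Adding $dx$ to $(V,W)$ lowers the degree of $V$. After finitely many steps $V=0$, and then $W=0$.
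\end{proof}

\subsection{Two particles and the charges}

A function in $\cS_2$ of momentum $K$ has the form $K^{x_1}\varphi(r)$ with $r=x_2-x_1\geq0$. It splits into a singlet and a triplet part. Put $t=1+K$. In each channel
\[
(H\varphi)(r)=K^{-1}t\,\varphi(r+1)+t\,\varphi(r-1)+U(\delta_{r0}-1)\varphi(r).
\]
Here $r\geq1$ and $\varphi(0)=0$ for the triplet, while $r\geq0$ and $\varphi(-1)=K^{-1}\varphi(1)$ for the singlet. Elements of $\fL$ act in the two channels by band matrices over $\C[K^{\pm1}]$. Two-particle kernels correspond exactly to pairs of \emph{finite} matrices, meaning matrices with finitely many non-zero entries.

Let $\Bbbk=\C[K^{\pm1},t^{-1}]$. Normalize the left and right eigenvectors of $H$ to have first component $1$. Their components are polynomials in the eigenvalue of degrees $0,1,2,\dots$, with leading coefficients invertible in $\Bbbk$. Taking matrix elements thus identifies finite matrices over $\Bbbk$ with $\Bbbk[E,\tilde E]$, and $\ad H$ with multiplication by $E-\tilde E$. We conclude:
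\begin{itemize}
\item[(F)] A finite matrix over $\Bbbk$ that commutes with $H$ is zero. A finite matrix is the commutator of $H$ with a finite matrix if and only if its matrix elements between eigenvectors with equal eigenvalues vanish.
\end{itemize}

For $z_1z_2=K$ and $\ba\in\C^2\otimes\C^2$, the Bethe eigenfunction is
\begin{equation}\label{bethe2}
\ba\,z_1^{x_1}z_2^{x_2}+S_{12}\ba\,z_2^{x_1}z_1^{x_2},\qquad S_{12}=-\frac{u_{12}P+U}{u_{12}+U},
\end{equation}
where $P$ exchanges the spins. Its eigenvalue is $h_1+h_2=(z_1+z_2)t/K-U$.

For $b\in\cR$, the sum $b_1+b_2$ is therefore a polynomial $p_b$ in this eigenvalue, with coefficients in $\Bbbk$. The matrices $p_b(H)$ and $b$ are the same convolution far from $r=0$. So
\[
X_b=p_b(H)-b
\]
is a finite matrix over $\Bbbk$. By (F), any element of $\fL$ with symbol $b$ that commutes with $H$ acts on $\cS_2$ as $p_b(H)$. This applies in particular to $Q$.

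In the singlet channel the second wave in~\eqref{bethe2} disappears when $u_{12}=U$. This condition reads $t(K-z_2^2)=UKz_2$. Near $t=0$ it has a holomorphic solution $z_2=t/U+O(t^2)$, which gives the \emph{bound state}
\[
\chi(r)=z_2^{\,r}.
\]
At $t=0$ this is the state $\eta^\dagger|0\rangle$. Along this branch $1/u_1$ is a local parameter at $t=0$, and
\begin{equation}\label{branch}
u_2=u_1-U,\qquad u_1'=u_1+O(1/u_1),\qquad u_2'=-u_2+O(1/u_1).
\end{equation}
Let $\hat b$ be the restriction of $b_1+b_2$ to the branch, and put
\[
\cQ=\{b\in\cR:\ \hat b\text{ has no pole at }t=0\}.
\]
For $b=u^m$ the pole has order exactly $m$. Hence every polar part occurs, and
\begin{equation}\label{split}
\cR=\cQ\oplus u\,\C[u].
\end{equation}

\begin{lemma}\label{poles}
Let $X$ be a pair of finite matrices over $\Bbbk$ such that $[X,H]$ and $[X,Q]$ have no pole at $t=0$. If the function $(X\chi)(0)$ has no pole at $t=0$, then neither has $X$.
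\end{lemma}

\begin{proof}
Suppose that $X=t^{-m}X^0+\cdots$ with $m\geq1$ and $X^0\neq0$. Then $X^0$ commutes with $H$ and $Q$ at $K=-1$. There~\eqref{HQ} gives
\[
H=U(\delta-1),\qquad Q=-2U(1-\delta)(T_2-T_2^{-1})(1-\delta),
\]
where $\delta$ is the projection to $r=0$. So $X^0$ commutes with $\delta$. On $r\geq1$ the matrix $Q$ is tridiagonal with non-zero off-diagonal entries. As in (F), no non-zero finite matrix commutes with it. Hence $X^0$ vanishes in the triplet channel and is a non-zero multiple of $\delta$ in the singlet channel. Then $(X\chi)(0)$ has a pole.
\end{proof}

Put $b^{(0)}=1$. For $r\geq1$, let $b^{(r)}$ be the unique element of $u^{r-1}u'+\C[u]$ for which $\hat b^{(r)}$ vanishes at $t=0$. These elements form a basis of $\cQ$. They depend polynomially on $U$, and $b^{(1)}=h$, $b^{(2)}=q$. By~\eqref{branch},
\[
b^{(r)}=z^r-(-z)^{-r}+\text{terms of lower degree in }z^{\pm1}.
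\]

The next statement is known~\cite{Sh,book,Fu}. We include a proof because we need this description of the symbols.

\begin{proposition}\label{charges}
Taking the symbol identifies the centralizer of $H$ in $\fL$ with $\cQ$, and this centralizer is commutative. The charge $I_r$ with symbol $b^{(r)}$ depends regularly on $U\in\C^*$. It is $SO(4)$-invariant for $r\geq1$.
\end{proposition}

\begin{proof}
Injectivity and commutativity follow from Corollary~\ref{inj}. If $b$ is the symbol of a charge, then $p_b(H)$ has no pole. Since $p_b(H)\chi=\hat b\chi$, we get $b\in\cQ$.

Conversely, let $b\in\cQ$. Lemma~\ref{poles} applies to $X_b$, so $b+X_b$ is an element of $\fL$. It commutes with $H$ and $Q$ on $\cS_1$ and $\cS_2$. By Proposition~\ref{vanish}, $d(b+X_b)=dX$ with $X\in F^3$. Then $b+X_b-X$ is the required charge.

For $b=b^{(r)}$ the commutator $[H,b]$ has range at most $r$. By Lemma~\ref{diam} and Proposition~\ref{vanish}, $X_b$ and $X$ have range less than $r$. So $I_r$ is the unique solution of a finite linear system whose coefficients are polynomial in $U$. This gives the regularity.

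Finally, the hopping term with symbol $z^r-(-z)^{-r}$ is $SO(4)$-invariant. Hence the part of $I_r$ of non-zero $\eta$-spin is a charge of range less than $r$. By induction on $r$ it is a multiple of $N$. Both $I_r$ and its invariant part annihilate $\eta^\dagger|0\rangle$, so this multiple is zero.
\end{proof}

\subsection{Scattering data}

From now on $(V,W)$ is a cocycle with symbols $e$ and $f$. The operators $H_\e=H+\e V$ and $Q_\e=Q+\e W$ commute over $\D$. For $C=H,Q$ with symbol $c$, we write $E_C=\sum_ic(z_i)$.

We need a discrete Green formula. Let $z_1\neq z_2$, and let $\psi$ be the eigenfunction~\eqref{bethe2}. Let $\bb$ be the coefficient of $z_2^{-x_1}z_1^{-x_2}$ in $\check\psi$. For large $R$ and any spin vector $\by$,
\begin{equation}\label{green}
\big\langle\check\psi,(C-E_C)\big(1_{r\geq R}\,\by\,z_2^{x_1}z_1^{x_2}\big)\big\rangle=(c'_1-c'_2)\;\bb\cdot\by .
\end{equation}
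Indeed, for large $r$ the operator $C$ is a convolution that multiplies $y^r$ by $\sigma(y)=c(y)+c(K/y)$. Therefore
\[
\sum_ry^{-r}(C-E_C)(1_{r\geq R}z_1^r)=\big(\sigma(y)-\sigma(z_1)\big)\frac{(z_1/y)^R}{1-z_1/y}.
\]
This vanishes at $y=z_2$, and tends to $c'_1-c'_2$ as $y\to z_1$.

\begin{lemma}\label{data}
There are an integer $R$ and antisymmetric Laurent polynomials $\theta(z_1,z_2)$ and $\gamma(z_1,z_2)$ with the following property. Let $z_1,z_2\in\D^\times$ be such that $t$ and $u_{12}+U$ are invertible. Then for every spin vector $\ba$ there is a joint eigenfunction $\Psi_{12}[\ba]$ of $H_\e$ and $Q_\e$, of momentum $z_1z_2$, which for $r\geq R$ has the form~\eqref{bethe2} with
\begin{equation}\label{Seps}
S_{12}=-(1+\e\theta)\,\frac{v_{12}P+U}{v_{12}+U},\qquad v_{12}=u_{12}+\e\gamma(z_1,z_2).
\end{equation}
Its eigenvalues are $\sum_i(h+\e e)(z_i)$ and $\sum_i(q+\e f)(z_i)$.
\end{lemma}

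\begin{proof}
First let $z_1,z_2\in\C^*$ be generic. In each channel take
\[
\psi=\alpha z_1^{x_1}z_2^{x_2}+\beta z_2^{x_1}z_1^{x_2},
\]
with $(\alpha,\beta)=(1,-1)$ for the triplet and $(u_{12}+U,u_{12}-U)$ for the singlet. We look for $\Psi=\psi+\e\phi$ with $\phi=\vartheta\beta z_2^{x_1}z_1^{x_2}$ for large $r$. The equation for $H_\e$ is
\[
(H-E_H)\phi=-(V-e_1-e_2)\psi,
\]
and its right hand side has finite support. The image of $H-E_H$ on finitely supported functions is the annihilator of $\check\psi$. By~\eqref{green}, the equation is solvable for exactly one $\vartheta$, given by
\begin{equation}\label{phase}
\pm\alpha\beta\,\vartheta\,u_{12}=\langle\check\psi,(V-e_1-e_2)\psi\rangle .
\end{equation}

The defect of $\Psi$ in the equation for $Q_\e$ is $\e$ times a finitely supported eigenfunction of $H$, so it vanishes. Hence~\eqref{phase} also holds with $u_{12},V,e$ replaced by $q'_1-q'_2,W,f$.

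Both $\psi$ and $\check\psi$ vanish at $z_1=z_2$. So the two right hand sides are symmetric Laurent polynomials divisible by $(z_1-z_2)^2$. We have $u_{12}=(z_1-z_2)t/K$. On the curve $t=0$ we have $q'_1-q'_2=-2Uu_1'$, which is not identically zero. It follows that $\alpha\beta\vartheta$ is an antisymmetric Laurent polynomial in each channel. We define $\theta$ and $\gamma$ by
\[
\vartheta_{\rm triplet}=\theta,\qquad \vartheta_{\rm singlet}=\theta+\frac{2U\gamma}{u_{12}^2-U^2}.
\]
This is equivalent to~\eqref{Seps}.

The values of $\Psi_{12}[\ba]$ for $r<R$ are obtained from those for $r\geq R$ by the three-term recursion. So they are rational in $z_1,z_2$, and their denominators are products of $t$ and $u_{12}+U$. All the equations therefore specialize to the stated points.
\end{proof}

We call $(e,f,\theta,\gamma)$ the \emph{scattering data} of the cocycle. They depend linearly on it.

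\begin{lemma}\label{trivial}
A cocycle is a coboundary if and only if its scattering data vanish.
\end{lemma}

\begin{proof}
For $dX$ the symbols vanish, and the deformed eigenfunction is $(1+\e X)\psi$. For large $r$ this is a multiple of $\psi$, so $\theta=\gamma=0$.

Conversely, let the data vanish. By~\eqref{phase} and (F), $V=[X,H]$ on $\cS_2$ for a pair $X$ of finite matrices over $\Bbbk$. The finite matrix $W-[X,Q]$ commutes with $H$, so it is zero. The polar part of $(X_b\chi)(0)$ is that of $\hat b$. Hence we can choose $b\in u\C[u]$ such that $((X-X_b)\chi)(0)$ has no pole. By Lemma~\ref{poles}, $X-X_b-b$ belongs to $\fL$. Its coboundary agrees with $(V,W)$ on $\cS_1$ and $\cS_2$. Proposition~\ref{vanish} completes the proof.
\end{proof}

\subsection{Three particles}

Let $z_1,z_2,z_3\in\D^\times$ have product in $\C^*$. Assume that $1+z_iz_j$ and $u_{ij}+U$ are invertible for $i<j$. Write $S^{(k)}_{ij}$ for the matrix~\eqref{Seps} at $(z_i,z_j)$, acting on the spins $k$ and $k+1$. Starting from any $\ba_{123}$, put
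\begin{gather*}
\ba_{213}=S^{(1)}_{12}\ba_{123},\qquad \ba_{132}=S^{(2)}_{23}\ba_{123},\qquad \ba_{312}=S^{(1)}_{13}\ba_{132},\\
\ba_{231}=S^{(2)}_{13}\ba_{213},\qquad \ba_{321}=S^{(2)}_{12}\ba_{312}.
\end{gather*}
The Yang--Baxter equation holds modulo $\e$, so
\[
\ba_{321}=S^{(1)}_{23}\ba_{231}+\e\,\by
\]
for some vector $\by$.

Modulo $\e$, the sum $\sum\ba_{ijk}z_i^{x_1}z_j^{x_2}z_k^{x_3}$ is the Bethe eigenfunction $\psi$ of $H$~\cite{LW,book}. The function $(Q-E_Q)\psi$ has finite support modulo translations and is annihilated by $H-E_H$. It vanishes by Lemma~\ref{diam}.

Put $r=x_2-x_1$ and $s=x_3-x_2$, and take $R$ large. We define a function $\Psi\equiv\psi\pmod\e$ by
\[
\Psi=\begin{cases}
\sum\ba_{ijk}\,z_i^{x_1}z_j^{x_2}z_k^{x_3},& r,s\geq R,\\[2pt]
\sum_{i<j}\Psi_{ij}[\ba_{ijk}](x_1,x_2)\,z_k^{x_3},& r<R\leq s,\\[2pt]
\sum_{i<j}z_k^{x_1}\,\Psi_{ij}[\ba_{kij}](x_2,x_3),& s<R\leq r,\\[2pt]
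\psi,& r,s<R.
\end{cases}
\]
Define the defects $\rho_H$ and $\rho_Q$ by
\[
\Big(H_\e-\sum_i(h+\e e)(z_i)\Big)\Psi=\e\rho_H,\qquad
\Big(Q_\e-\sum_i(q+\e f)(z_i)\Big)\Psi=\e\rho_Q.
\]
Since $H_\e$ and $Q_\e$ commute,
\begin{equation}\label{defects}
(Q-E_Q)\rho_H=(H-E_H)\rho_Q.
\end{equation}
Call $z$ \emph{regular} if the three vectors $(1,u_i,q'_i)$ are independent modulo $\e$. If $u_1\neq u_2$, this excludes only finitely many values of $z_3$.

\begin{lemma}\label{ybe}
We have $\gamma(z_1,z_2)=g(z_1)-g(z_2)$ for some $g\in\cR$, unique up to a constant. Moreover, $\rho_H$ has finite support modulo translations. At regular $z$ it satisfies $\langle\check\psi,\rho_H\rangle=0$.
\end{lemma}

\begin{proof}
First let $z$ be a generic complex point. By Lemma~\ref{data} both defects vanish for large $r$. For large $s$,
\[
\rho_C=(C-E_C)\big(1_{r\geq R}\,\by\,z_3^{x_1}z_2^{x_2}z_1^{x_3}\big).
\]
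So they are supported in a strip of bounded $r$, along which they are eventually proportional to $z_1^s$.

Let $\psi_\zeta$ be a Bethe eigenfunction with arbitrary fixed initial amplitude. Take its momenta $\zeta$ near $z$, on the surface $\zeta_1\zeta_2\zeta_3=z_1z_2z_3$. The pairing $\langle\check\psi_\zeta,\rho_C\rangle$ involves geometric series in $s$ with ratios $z_1/\zeta_k$. For $\zeta_1\neq z_1$ we define it by inserting a factor $\tau^s$ and continuing analytically from small $\tau$ to $\tau=1$. Summation by parts survives this continuation, so~\eqref{defects} gives
\begin{equation}\label{divis}
\big(E_Q(\zeta)-E_Q(z)\big)\langle\check\psi_\zeta,\rho_H\rangle=\big(E_H(\zeta)-E_H(z)\big)\langle\check\psi_\zeta,\rho_Q\rangle .
\end{equation}

After multiplication by $1-z_1/\zeta_1$, both pairings are holomorphic at $\zeta=z$. Since $z$ is regular, the two differences of eigenvalues are local coordinates on the surface. Hence $(1-z_1/\zeta_1)\langle\check\psi_\zeta,\rho_H\rangle$ vanishes at $\zeta=z$. By~\eqref{green} its value there is $u_{23}\,\bb\cdot\by$. Here $\bb$ is, up to sign, the initial amplitude of $\psi_\zeta$ with its tensor factors reversed. As $\bb$ is arbitrary, $\by=0$.

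So the matrices~\eqref{Seps} satisfy the Yang--Baxter equation. Let $P_1,P_2$ be the two adjacent transpositions. A direct expansion gives
\begin{multline*}
(aP_2+U)(bP_1+U)(cP_2+U)-(cP_1+U)(bP_2+U)(aP_1+U)\\
=U^2(a+c-b)(P_2-P_1).
\end{multline*}
Therefore $v_{12}+v_{23}=v_{13}$, which is the first assertion.

It follows that $\by=0$ for all admissible $z$, so the defects have finite support. Then~\eqref{divis} holds with holomorphic pairings. At a regular point the same argument gives $\langle\check\psi,\rho_H\rangle=0$.
\end{proof}

We can now compute $g$ and $\theta$ for the standard cocycles. Let $a,b\in\cQ$ be the symbols of charges $A,B$.
\begin{itemize}
\item For $(A,B)$ the eigenfunctions do not change. So $e=a$, $f=b$ and $g=\theta=0$.
\item The matrix in~\eqref{bethe2} depends only on $u_{12}/U$. So $(\partial_UH,\partial_UQ)$ has $g=-u/U$ and $\theta=0$.
\item For $d\cB[A]$, consider the eigenfunction $(1+\e\cB[A])\psi$. It has momentum $z_1z_2(1+\e a_1+\e a_2)$. For large $r$ it is obtained from $\psi$, up to a common factor, by replacing $z_i$ with $z_i(1+\e a_i)$ and keeping the amplitudes. So $g=-u'a$ and $\theta=0$.
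\item For large $r$, the operator $1+\e[A|B]$ multiplies the two waves by a common factor times $1\pm\e(a_1b_2-b_1a_2)$. So $d[A|B]$ has $e=f=g=0$ and $\theta=-2(a_1b_2-b_1a_2)$.
\end{itemize}
Since $(u')^2=u^2+4$, we have
\begin{equation}\label{split2}
\cR=\C\oplus\C u\oplus u'\cR.
\end{equation}
Hence the classes~\eqref{standard} are linearly independent in $\cH$.

\subsection{Scattering on a bound pair}

Let $(z_1,z_2)$ lie on the bound state branch, with $t\neq0$ small. We deform this point to $(z_1(1+\e\nu),z_2(1-\e\nu))$, choosing $\nu$ so that $v_{12}=U$. This gives $\nu=-(g_1-g_2)/(u_1'+u_2')$. At the deformed point the function $v=u+\e g$ takes the values $v_1=u_1+\e\dot v$ and $v_2=u_2+\e\dot v$, where
\begin{equation}\label{vdot}
\dot v=\frac{g_1u_2'+g_2u_1'}{u_1'+u_2'}.
\end{equation}

Add a third particle with momentum $z_3$, and take $\ba_{123}=\omega\otimes\xi$. Here $\omega$ is the singlet, and $\xi\in\C^2$ satisfies $\xi\cdot\xi\neq0$. Then $\ba_{213}=\ba_{231}=\ba_{321}=0$. Using $P_2(\omega\otimes\xi)=\omega\otimes\xi+\xi\otimes\omega$ and $v_{13}=v_{23}+U$, we find
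\[
\ba_{312}=\big(1+\e\theta(z_1,z_3)+\e\theta(z_2,z_3)\big)\frac{v_{23}}{v_{13}}\;\xi\otimes\omega
=(1+\e\Theta)\frac{u_{23}}{u_{13}}\;\xi\otimes\omega,
\]
where
\begin{equation}\label{Theta}
\Theta=\theta(z_1,z_3)+\theta(z_2,z_3)+\frac{U(\dot v-g_3)}{u_{13}u_{23}}.
\end{equation}
This is a Laurent series in $1/u_1$ whose coefficients are Laurent polynomials in $z_3$.

\begin{proposition}\label{regular}
The series $\Theta$ has no pole at $t=0$. If $g=0$, then $e,f\in\cQ$.
\end{proposition}

\begin{proof}
Consider the Banach space of singlet functions with $\sup_r2^r|\varphi(r)|<\infty$. On it $H,Q,V,W$ are bounded operators that depend holomorphically on $t$. At $t=0$ the eigenvalue of $H=U(\delta-1)$ on $\chi$ is simple and isolated. By analytic perturbation theory, $H_\e$ has an eigenvector $\chi+\e\dot\chi$ that is holomorphic near $t=0$, together with its eigenvalue. It is unique up to a scalar.

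For $t\neq0$, the function $\Psi_{12}[\omega]$ at the deformed point lies in the same space. Hence
\[
\Psi_{12}[\omega]=(1+\e\mu)(\chi+\e\dot\chi)\,\omega
\]
for some scalar $\mu$, and its eigenvalues under $H_\e$ and $Q_\e$ have no pole at $t=0$. If $g=0$, then $\nu=0$, and their $\e$-coefficients are $\hat e$ and $\hat f$. This proves the second assertion.

For the first assertion, fix a sequence of values $t\to0$ with $|z_1z_2|=1$. Take $z_3\neq\pm1$ on the unit circle such that $z$ is regular along the whole sequence. This excludes only countably many $z_3$. So it suffices to show that $\Theta$ stays bounded along the sequence.

For a singlet function $\varphi$ of momentum $z_1z_2$, put
\[
\Phi_+[\varphi]=1_{s>r}\,\varphi(x_1,x_2)z_3^{x_3}\,\omega\otimes\xi,\qquad
\Phi_-[\varphi]=\frac{u_{23}}{u_{13}}\,1_{r>s}\,z_3^{x_1}\varphi(x_2,x_3)\,\xi\otimes\omega,
\]
and $\Phi=\Phi_++\Phi_-$. The waves with amplitudes $\ba_{123}$, $\ba_{132}$, $\ba_{312}$ have absolute values $|z_2|^r$, $|z_2|^{r+s}$, $|z_2|^s$. The amplitudes stay bounded modulo $\e$ as $t\to0$. So $\psi$ is uniformly bounded, and
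\[
\psi=\Phi[\chi]+O\big(2^{-\max(r,s)}\big)
\]
uniformly in $t$. In the same way, for fixed $t$ the coefficient of $\e$ in $\Psi$ is
\[
\mu\psi+\Phi[\dot\chi]+\Theta\,\Phi_-[\chi]+\text{(a summable function)}.
\]

We insert this into the identity $\langle\check\psi,\rho_H\rangle=0$ of Lemma~\ref{ybe}. The first and the last term drop out, because $\psi$ is an eigenfunction and $\check\psi$ is a bounded left eigenfunction. Let $\dot E$ be the $\e$-coefficient of the three-particle eigenvalue of $H_\e$; it is bounded in $t$. We obtain
\begin{equation}\label{flux}
\big\langle\check\psi,(H-E_H)\Phi[\dot\chi]+(V-\dot E)\psi\big\rangle
+\Theta\,\big\langle\check\psi,(H-E_H)\Phi_-[\chi]\big\rangle=0.
\end{equation}
Outside a strip around $r=s$, the function $\Phi[\chi+\e\dot\chi]$ solves the eigenvalue equation for $H_\e$, and $\Phi_-[\chi]$ solves the one for $H$. Inside the strip both are $O(2^{-r})$. So both functions paired with $\check\psi$ in~\eqref{flux} are $O(2^{-\max(r,s)})$, uniformly in $t$. In particular the first term is bounded.

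In the second pairing we may pass to the limit $t=0$. There $\Phi_-[\chi]$ equals $z_3^{x_1}(-1)^{x_2}\xi\otimes\omega$ for $s=0$, $r\geq1$, and vanishes elsewhere. We can replace $r\geq1$ by $r\geq R$, since finitely supported changes drop out. For large $r$ the limit of $\check\psi$ is $z_3^{-x_1}(-1)^{x_2}\xi\otimes\omega$ on $s=0$, and zero elsewhere. So only the hopping of the first particle contributes. As in~\eqref{green}, the limit is a non-zero multiple of $u(z_3)$, and $u(z_3)\neq0$. Hence $\Theta$ is bounded.
\end{proof}

\subsection{The third filtration}

\begin{proposition}\label{upper}
The classes~\eqref{standard} span a subspace of $\cH$ of codimension at most one.
\end{proposition}

\begin{proof}
By~\eqref{split} and~\eqref{split2}, we can subtract boosts and a multiple of $(\partial_UH,\partial_UQ)$ so that
\[
g=u'\,p(u),\qquad p\in u\C[u].
\]
Subtracting bilocals, we remove the component of $\theta$ in $\Lambda^2\cQ$. Then
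\[
\theta(z_1,z_3)=\theta^\circ(u_1,u_3)+\sum_{m\geq1}\big(a^{(m)}(z_1)\,u_3^m-u_1^m\,a^{(m)}(z_3)\big),
\]
where $a^{(m)}\in\cQ$, and $\theta^\circ$ is an antisymmetric polynomial divisible by $u_1u_3$.

We expand~\eqref{Theta} in $1/u_1$. The terms $\hat a^{(m)}u_3^m$ and the term containing $g_3$ have no pole. By Proposition~\ref{regular}, the expression
\begin{equation}\label{polar}
\theta^\circ(u_1,u_3)+\theta^\circ(u_1-U,u_3)-\sum_m\big(u_1^m+(u_1-U)^m\big)a^{(m)}(z_3)+\frac{U\dot v}{u_{13}u_{23}}
\end{equation}
contains no positive powers of $u_1$.

Suppose that $p$ has degree $k\geq2$; we may take it monic. By~\eqref{branch} and~\eqref{vdot}, $U\dot v=-2u_1^{k+2}+O(u_1^{k+1})$. So the last term of~\eqref{polar} is a series of monomials in $u_1$ and $u_3$ of total degree at most $k$. Those of degree $k$ are
\[
-2\sum_{m\geq0}(m+1)\,u_1^{k-m}u_3^m .
\]
Project the dependence on $z_3$ to $u\C[u]$ along $\cQ$, and keep the positive powers of $u_1$. This removes the $a^{(m)}$. Comparing the terms of highest total degree, we find that the leading homogeneous part of $\theta^\circ$ is
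\[
\sum_{m=1}^{k-1}(m+1)\,u_1^{k-m}u_3^m .
\]
All its coefficients are positive, so it is not antisymmetric. This contradiction shows that $p$ is a multiple of $u$.

It remains to show that the cocycle is standard if $p=0$. In this case $\dot v=0$. The same projection gives $\theta^\circ=0$, and then~\eqref{polar} gives $a^{(m)}=0$ for all $m$. By Proposition~\ref{regular} we have $e,f\in\cQ$. After subtracting the charges with these symbols, all the scattering data vanish. By Lemma~\ref{trivial}, what remains is a coboundary.
\end{proof}

\section{The exceptional deformation}\label{sec:exc}

It remains to construct a non-zero class of $\eta$-spin $2$. We first construct its analogue for the ordinary spin, and then exchange the two symmetries. In this Section spin invariance is not assumed, and repeated indices $a,b,c,d\in\{1,2,3\}$ are summed.

\subsection{A criterion for locality}

Let $X$ be a translation invariant operator that commutes with $N$, has bounded degree in the fermions, and moves particles by a bounded distance. Consider states made of two groups of particles separated by a large gap. Suppose that on such states $X$ acts as
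\[
X\otimes1+1\otimes X+\Omega,
\]
where $\Omega$ is a sum of tensor products of operators commuting with a local charge $C$. Then $[X,C]$ acts on such states as $[X,C]\otimes1+1\otimes[X,C]$. By induction on $n$, its $n$-particle kernel vanishes on all configurations with a large gap. Hence $[X,C]$ is local. For a related quantum group description of long-range deformations, see~\cite{SL}.

\subsection{A trilocal generator}

Let $\sigma^a$ be the Pauli matrices. The densities
\[
\sigma^a_x=c_x^\dagger\sigma^ac_x,\qquad j^a_x=c^\dagger_x\sigma^ac_{x+1}-c^\dagger_{x+1}\sigma^ac_x
\]
are invariant under $SU(2)_\eta$. Put
\[
\Sigma^a=\sum_x\sigma^a_x,\qquad J^a=\sum_xj^a_x,\qquad \Sigma^{ab}=\sum_{x<y}\sigma^a_x\sigma^b_y.
\]
Uglov and Korepin~\cite{UK} proved that, for a suitable constant $\kappa$ proportional to $U$, the Yangian generators
\[
Y^a=J^a+\kappa\,\varepsilon_{abc}\Sigma^{bc}
\]
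commute with $H$ on the infinite chain. They also commute with $Q$. Indeed, $[Y^a,Q]$ is local by the criterion, commutes with $H$, and has no one-particle term. So Corollary~\ref{inj} applies.

Let $M$ be a symmetric traceless $3\times3$ matrix. Put
\[
m_{abc}=\varepsilon_{abd}M_{dc},\qquad \Gamma_{abc}=\tfrac23\kappa\,(m_{abc}-m_{bca}),
\]
and define
\[
X_M=M_{ab}\sum_{x<y}\big(j^a_x\sigma^b_y-\sigma^a_xj^b_y\big)+\Gamma_{abc}\sum_{x<y<z}\sigma^a_x\sigma^b_y\sigma^c_z .
\]

\begin{proposition}\label{exc}
The operators $[X_M,H]$ and $[X_M,Q]$ are local. For $M=\operatorname{diag}(1,1,-2)$, there is no local operator $X'$ commuting with $N$ and $\Sigma^3$ such that $[X_M,H]=[X',H]$.
\end{proposition}

\begin{proof}
For $X_M$ we have
\[
\Omega=M_{ab}\big(J^a\otimes\Sigma^b-\Sigma^a\otimes J^b\big)+\Gamma_{abc}\big(\Sigma^{ab}\otimes\Sigma^c+\Sigma^a\otimes\Sigma^{bc}\big).
\]
Since $M$ is traceless, $m_{abc}+m_{bca}+m_{cab}=0$. Hence the part of $\Gamma_{abc}$ antisymmetric in $a,b$ is $\kappa m_{abc}$, and the part antisymmetric in $b,c$ is $-\kappa m_{bca}$. These parts complete the first term of $\Omega$ to
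\[
M_{ab}\big(Y^a\otimes\Sigma^b-\Sigma^a\otimes Y^b\big).
\]

The sum $\Sigma^{ab}+\Sigma^{ba}$ equals $\frac12(\Sigma^a\Sigma^b+\Sigma^b\Sigma^a)$ up to a term proportional to $\delta_{ab}$. Since $M$ is symmetric, $\Gamma_{aac}=\Gamma_{abb}=0$, so that term does not contribute. Thus $\Omega$ is built from the $Y^a$ and $\Sigma^a$, and the criterion applies.

Now suppose that $X'$ exists. Then $X_M-X'$ commutes with $H$ on $\cS_2$. Take two particles with spin up and generic momenta. The eigenfunction $z_1^{x_1}z_2^{x_2}-z_2^{x_1}z_1^{x_2}$ must be mapped to a multiple of itself. But for large $r$, the operator $X_M-X'$ multiplies its two waves by $b_1+b_2\pm M_{33}u_{12}$ for some $b\in\cR$. These two factors are different, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Apply Proposition~\ref{exc} at the coupling $-U$, with $M=\operatorname{diag}(1,1,-2)$. The pair $([X_M,H],[X_M,Q])$ satisfies~\eqref{cocycle}. It is invariant under $SU(2)_\eta$, commutes with $\Sigma^3$, and has spin $2$.

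The Shiba transformation $c_{x\downarrow}\mapsto(-1)^xc^\dagger_{x\downarrow}$ exchanges the two groups $SU(2)$~\cite{book}. It takes $H$ and $Q$ at coupling $-U$ to $H$ and $Q$ at coupling $U$. On densities commuting with $N$ and $\Sigma^3$ it is compatible with translations. So it takes our pair to a cocycle with components in $\fL^{(2)}$. By Proposition~\ref{exc}, this cocycle is not a coboundary.

The cocycles~\eqref{standard} have components of $\eta$-spin $0$ and $1$ only, so the new class is independent of them. They are independent of each other by Section~\ref{sec:filt}. By Proposition~\ref{upper}, all these classes together span $\cH$.
\end{proof}

\end{document}
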